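\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ld}{\Lambda}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Nl}{\mathcal{N}}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[A short proof of a well-posedness criterion]
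{A short proof of the well-posedness criterion for semi-linear Schr\"odinger equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Schr\"odinger equation; well-posedness; non-existence; gauge transformation; contraction mapping}

\begin{abstract}
Kondo and Okamoto characterized the polynomial nonlinearities for which a semi-linear Schr\"odinger equation on the torus is well-posed in $H^s(\T)$, $s>\frac52$.
We give a short proof of their theorem.
After we apply the conjugate Schr\"odinger operator and a gauge transformation, the only term that loses a derivative has a coefficient independent of $x$.
Well-posedness then follows from the contraction principle, and non-existence from Duhamel's formula.
No energy estimate, commutator estimate, or Bona--Smith approximation is needed.
\end{abstract}

\maketitle

\section{Introduction}

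Let $\T=\R/2\pi\Z$, and let $F(\al,\be,\cj\al,\cj\be)$ be a polynomial with complex coefficients.
This paper concerns the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&\dt u+i\dx^2u=F(u,\dx u,\cj u,\cj{\dx u}),\\
&u|_{t=0}=\phi
\end{aligned}
\right.
\label{NLS}
\end{equation}
for a complex-valued function $u(t,x)$, $x\in\T$.

The derivative on the right can destroy solvability.
Already for the linear right-hand side $a(x)u+b(x)\dx u$, well-posedness in $L^2(\T)$ requires that $\Im b$ have mean zero.
This is the periodic Mizohata condition; see \cite{Chi02}.
Among nonlinear examples, $\dx(\cj u^2)$ gives a well-posed problem \cite{Gr00}, while $\dx(u^2)$ does not \cite{Chi02,Chr03}.

For general $F$, Chihara \cite{Chi02} constructed unique solutions under a nonlinear form of the Mizohata condition.
Kondo and Okamoto \cite{KO25} added continuity of the flow in the norm of the data, and showed that the condition is also necessary.
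They report that Tsugawa reached similar results independently.
The criterion has since been extended to higher-order dispersion \cite{KKO25}, and a counterpart on the line appears in \cite{KO26}.
All these treatments of general $F$ rely on the energy method.
Our purpose is to derive both directions of the theorem of \cite{KO25} from a single explicit change of unknown.

For a polynomial $G$ we abbreviate
\[
G[u]:=G(u,\dx u,\cj u,\cj{\dx u}),
\]
and we write $G_\al,G_\be,G_{\cj\al},G_{\cj\be}$ for its derivatives in the four variables. Put
\[
m(u):=\frac1{2\pi}\int_{-\pi}^{\pi}F_\be[u]\,dx .
\]

\begin{definition}
Let $s>\frac52$, and let $I\ni0$ be a compact interval.
A \emph{solution} on $I$ is a function $u\in C(I;H^s(\T))$ that satisfies \eqref{NLS} in the sense of distributions.
Equivalently, $u$ also lies in $C^1(I;H^{s-2}(\T))$ and \eqref{NLS} holds in $H^{s-2}(\T)$.
The problem is \emph{well-posed} in $H^s(\T)$ if:
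\begin{enumerate}
\item each $\phi\in H^s(\T)$ has exactly one solution $u$ on some interval $[-T,T]$, $T>0$;
\item whenever $\phi_n\to\phi$ in $H^s(\T)$, the solutions with data $\phi_n$ exist on $[-T,T]$ for large $n$ and tend to $u$ in $C([-T,T];H^s(\T))$.
\end{enumerate}
\end{definition}

We prove the following two results, which are Theorems 1.3 and 1.4 of \cite{KO25}.

\begin{theorem}\label{thm:equiv}
For $s>\frac52$, the problem \eqref{NLS} is well-posed in $H^s(\T)$ if and only if
\begin{equation}
\Im m(\psi)=0\quad\text{for all }\psi\in H^s(\T).
\label{Miz}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nonex}
Let $s>\frac52$, and suppose that \eqref{Miz} fails.
Then there are data $\phi\in H^s(\T)$ for which \eqref{NLS} has no solution on $[0,T]$ and no solution on $[-T,0]$, for any $T>0$.
Such data are dense in $H^s(\T)$.
\end{theorem}

The density is not stated in \cite{KO25}, but costs only one more line.
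As an example, the nonlinearity $c\,\dx(|u|^2u)$ has $F_\be=2c|\al|^2$, so \eqref{Miz} holds exactly when $c$ is real.

We now explain the simplification.
Applying $\dx^2$ to \eqref{NLS} produces two terms that lose a derivative,
\[
F_\be[u]\,\dx^3u\qquad\text{and}\qquad F_{\cj\be}[u]\,\cj{\dx^3u}.
\]
A gauge transformation replaces the coefficient of the first by its mean.
The second survives, and it accounts for most of the work in \cite{KO25}.
For well-posedness it is controlled by the energy method, which calls for a commutator estimate, three families of energy inequalities, and the Bona--Smith argument \cite{BS75}.
For non-existence it is controlled by a frequency decomposition and an integration by parts in time.

The second term never appears if, in place of $\dx^2$, we apply the conjugate $\cj L=\dt-i\dx^2$ of the operator $L=\dt+i\dx^2$.
The reason is that
\[
\cj L\,\cj u=\cj{Lu}=\cj{F[u]}
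\]
contains only one derivative of $u$.
Thus $z=\cj Lu=F[u]-2i\dx^2u$ satisfies
\[
Lz=F_\be[u]\,\dx z+(\text{terms with at most two derivatives of }u),
\]
and its gauge transform $W$ satisfies
\begin{equation}
LW=m(u)\,\dx W+R(u),
\label{model}
\end{equation}
where $R:H^s\to H^{s-2}$ is Lipschitz on bounded sets.
If $m$ is real, a translation removes $m(u)\dx W$, and the contraction principle applies.
If $m$ is not real, half of the Fourier modes of $W$ are exponentially amplified, which forces extra regularity on $\phi$.
The only nonlinear estimates involved are elementary bounds for products in Sobolev spaces.

Several ingredients are borrowed.
Reducing a derivative Schr\"odinger equation to a system by a gauge transformation is due to Hayashi and Ozawa \cite{HO92,HO94}.
The periodic gauge and the accompanying translation are as in Herr \cite{Her06}, and our gauge factor is that of \cite{KO25}, adjusted to the viscosity.
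Deducing non-existence from a smoothing effect follows \cite{KT18,KO25}.
The closest argument to ours is that of Kondo \cite{Kon26}.
He uses contraction and Duhamel's formula for the Chen--Lee--Liu system, in which the second term above is absent and the mean coefficient is conserved.
The new step here is the passage to $z$, which brings every $F$ to the form \eqref{model}.
It can be viewed as a local, closed-form version of a normal form \cite{Sha85} or of Chihara's diagonalization of the system for $(u,\cj u)$ \cite{Chi95}.
It is also reminiscent of Kato's use of $\dt u$ in place of $\dx^2u$ \cite{Kat87}.
We have not found it in the literature.

Section~\ref{sec:red} derives \eqref{model}.
Section~\ref{sec:WP} proves that \eqref{Miz} implies well-posedness.
Section~\ref{sec:NE} proves Theorem~\ref{thm:nonex}, and with it the other half of Theorem~\ref{thm:equiv}.

Our notation is as follows.
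We fix $s>\frac52$ and write $H^r=H^r(\T)$, with norm $\|\jb{k}^r\ft f(k)\|_{\ell^2}$, where $\jb k=(1+k^2)^{1/2}$ and $\ft f(k)$ are the Fourier coefficients.
The projections onto the frequencies $k=0$, $k>0$, $k<0$ are $P_0$, $P_+$, $P_-$.
The operator $\dx^{-1}$ multiplies $\ft f(k)$ by $(ik)^{-1}$ for $k\ne0$ and annihilates constants, so that $\dx\dx^{-1}=\dx^{-1}\dx=1-P_0$.
Translations are denoted by $\tau_yf(x)=f(x+y)$.
We write $A\les B$ for $A\le CB$.

\section{Reduction to a system}\label{sec:red}

Condition \eqref{Miz} is not assumed in this section.
We include a viscosity $\eps\in[0,1]$, which does not affect the computations. Set
\[
\mu=i-\eps,\qquad L=\dt+\mu\dx^2,\qquad \cj L=\dt+\cj\mu\,\dx^2=L-2i\dx^2,
\]
and consider
\begin{equation}
Lu=F[u],\qquad u|_{t=0}=\phi .
\label{RNLS}
\end{equation}
Solutions are defined as for \eqref{NLS}, which is the case $\eps=0$.

\subsection{Product estimates}

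For $r>\frac12$ we have the standard bounds
\begin{equation}
\|fg\|_{H^r}\les\|f\|_{H^r}\|g\|_{H^r},\qquad
\|fg\|_{H^{-1}}\les\|f\|_{H^1}\|g\|_{H^{-1}}.
\label{alg}
\end{equation}
The first follows from $\jb k^r\les\jb j^r+\jb{k-j}^r$, Young's inequality, and $\|\ft f\|_{\ell^1}\les\|f\|_{H^r}$.
The second is dual to the case $r=1$.
Consequently, for $r>\frac12$ and any polynomial $G$, the maps
\begin{equation}
H^r\ni f\mapsto e^f\in H^r,\qquad H^{r+1}\ni f\mapsto G[f]\in H^r
\label{comp}
\end{equation}
are Lipschitz on bounded sets.

\begin{definition}
A map $[0,1]\times H^s\ni(\eps,u)\mapsto R(u)\in H^{s-2}$ is \emph{admissible} if it is Lipschitz on bounded sets and $R(\tau_yu)=\tau_yR(u)$ for all $y\in\R$.
\end{definition}

The dependence on $\eps$ is usually left implicit.
Since $s-2>\frac12$, admissible maps are closed under sums, products, conjugation, exponentiation, $P_0$, and $\dx^{-1}$.
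They include $\mu$, $1/\mu$, $\dx^2u$, $G[u]$, and $\dx(G[u])$ for every polynomial $G$.
In particular, the following are admissible:
\begin{equation}
z=F[u]-2i\dx^2u,\qquad
\Ld=\frac1{2\mu}\dx^{-1}F_\be[u],\qquad
W=e^{-\Ld}z .
\label{zLW}
\end{equation}

\subsection{The change of unknown}

Let $u$ be a solution to \eqref{RNLS} on $I$, and put $(u_1,u_2,u_3,u_4)=(u,\dx u,\cj u,\cj{\dx u})$.
For a polynomial $G$ with partial derivatives $G_j$, $G_{jl}$, the chain rule reads
\begin{equation}
\begin{aligned}
\dt (G[u])&=\sum_{j}G_j[u]\,\dt u_j,\\
\dx^2(G[u])&=\sum_{j}G_j[u]\,\dx^2u_j+\sum_{j,l}G_{jl}[u]\,\dx u_j\,\dx u_l .
\end{aligned}
\label{chain}
\end{equation}
These identities are valid at our level of regularity.
Indeed, they hold for the Fourier truncations of $u$, which tend to $u$ in $C(I;H^s)\cap C^1(I;H^{s-2})$.
The factors $G_j[u]$ then converge in $C(I;H^1)$, the factors $\dt u_j$ and $\dx^2u_j$ in $C(I;H^{-1})$, and the double sum in $C(I;H^{s-2})$.
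So we can pass to the limit by \eqref{alg}.

\begin{lemma}\label{lem:z}
There is an admissible map $R_0$ such that every solution to \eqref{RNLS} satisfies
\[
Lz=F_\be[u]\,\dx z+R_0(u).
\]
\end{lemma}

\begin{proof}
The equation gives $\cj Lu=z$ and $\cj L\,\cj u=\cj{F[u]}$.
Since $L$, $\cj L$, and $\dx$ commute, \eqref{chain} yields
\begin{align*}
Lz=\cj L(F[u])
&=F_\al[u]\,z+F_\be[u]\,\dx z+F_{\cj\al}[u]\,\cj{F[u]}+F_{\cj\be}[u]\,\cj{\dx (F[u])}\\
&\quad+\cj\mu\sum_{j,l}F_{jl}[u]\,\dx u_j\,\dx u_l .
\end{align*}
Every term on the right except the second is admissible.
\end{proof}

\begin{lemma}\label{lem:W}
There is an admissible map $R$ such that every solution to \eqref{RNLS} satisfies
\[
LW=m(u)\,\dx W+R(u).
\]
\end{lemma}

\begin{proof}
Write $G=F_\be$.
Since $2\mu\,\dx\Ld=G[u]-m(u)$, both $\dx\Ld$ and $\dx^2\Ld$ are admissible.
On solutions, $\dt u$ equals the admissible map $q=F[u]-\mu\dx^2u$.
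By \eqref{chain},
\begin{align*}
\dt(G[u])&=\dx\big(G_\be[u]\,q+G_{\cj\be}[u]\,\cj q\big)\\
&\quad+\big(G_\al[u]-\dx (G_\be[u])\big)q+\big(G_{\cj\al}[u]-\dx (G_{\cj\be}[u])\big)\cj q .
\end{align*}
Applying $(2\mu)^{-1}\dx^{-1}$ shows that $\dt\Ld$ is also given by an admissible map.
In particular, $\Ld$ and $g=e^{-\Ld}$ lie in $C(I;H^s)\cap C^1(I;H^{s-2})$.

Next we use the Leibniz rule
\[
L(gz)=g\,Lz+2\mu\,\dx g\,\dx z+(Lg)z .
\]
It is justified by truncating $z$ and using \eqref{alg}, because $g,\dx g\in C(I;H^1)$, $Lz,\dx z\in C(I;H^{-1})$, and $Lg,z\in C(I;H^{s-2})$.
Together with Lemma~\ref{lem:z}, it gives
\[
LW=\big(G[u]-2\mu\,\dx\Ld\big)g\,\dx z+gR_0+\big(\mu(\dx\Ld)^2-L\Ld\big)W .
\]
The first bracket equals $m(u)$, and $g\,\dx z=\dx W+(\dx\Ld)W$.
The claim follows with
\[
R=gR_0+\big(m(u)\,\dx\Ld+\mu(\dx\Ld)^2-\mu\,\dx^2\Ld-\dt\Ld\big)W.\qedhere
\]
\end{proof}

We now pair $W$ with $u$, measured in a weaker norm.
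Let $Y=H^{s-1}\times H^{s-2}$.
For $u\in H^s$ and $(f,h)\in Y$, define
\begin{align*}
\Psi(u)&=\big(u,\ W(u)\big),\qquad
\Nl(u)=\big(F[u]-m(u)\dx u,\ R(u)\big),\\
\Gamma(f,h)&=(1-\dx^2)^{-1}\Big(f+\frac i2F[f]-\frac i2e^{\Ld(f)}h\Big).
\end{align*}

\begin{proposition}\label{prop:red}
The maps $\Psi,\Nl:[0,1]\times H^s\to Y$ and $\Gamma:[0,1]\times Y\to H^s$ are Lipschitz on bounded sets.
The first two commute with translations, and $\Gamma(\Psi(u))=u$ for $u\in H^s$.
Every solution to \eqref{RNLS} satisfies
\begin{equation}
L\Psi(u)=m(u)\,\dx\Psi(u)+\Nl(u).
\label{sys}
\end{equation}
\end{proposition}

\begin{proof}
For $\Psi$ and $\Nl$, use the admissibility of $W$ and $R$, and \eqref{comp} with $r=s-1$.
For $\Gamma$, use \eqref{alg} and \eqref{comp} with $r=s-2$.
By \eqref{zLW} we have $\frac i2(F[u]-e^\Ld W)=-\dx^2u$, so $\Gamma(\Psi(u))=u$.
The two components of \eqref{sys} are \eqref{RNLS} and Lemma~\ref{lem:W}.
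\end{proof}

\section{Well-posedness}\label{sec:WP}

We first dispose of negative times.
Let $F^*$ be obtained from $-F$ by conjugating the coefficients, and let $m^*$ be the associated mean.
Then $u$ solves \eqref{NLS} on $[-T,0]$ if and only if $\cj{u(-t)}$ solves, on $[0,T]$, the problem with nonlinearity $F^*$ and datum $\cj\phi$.
Since $F^*_\be[\cj\psi]=-\cj{F_\be[\psi]}$, we have
\begin{equation}
\Im m^*(\cj\psi)=\Im m(\psi).
\label{rev}
\end{equation}
It therefore suffices to consider $t\ge0$.
For the rest of this section we assume \eqref{Miz}, so that $m$ is real-valued.

\subsection{The reduced equation}

For $t\ge0$, let $S_\eps(t)$ be the Fourier multiplier $e^{(i-\eps)k^2t}$.
It has norm at most $1$ on $Y$, and it is strongly continuous in $(\eps,t)$ by dominated convergence.
Consider the integral equation
\begin{equation}
\zeta(t)=S_\eps(t)\Psi(\phi)+\int_0^tS_\eps(t-t')\,\Nl\big(\Gamma\zeta(t')\big)\,dt' .
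\label{int}
\end{equation}

\begin{lemma}\label{lem:fix}
On any interval $[0,T]$, \eqref{int} has at most one solution in $C([0,T];Y)$.
For each $K>0$ there is $T=T(K)>0$ such that a solution exists for all $\eps\in[0,1]$ and $\|\phi\|_{H^s}<K$.
It depends continuously on $(\eps,\phi)$ in $C([0,T];Y)$.
\end{lemma}

\begin{proof}
The map $\Nl\circ\Gamma$ is Lipschitz on bounded subsets of $[0,1]\times Y$, so uniqueness follows from Gronwall's inequality.

Let $A$ bound $\|\Psi(\phi)\|_Y$ for all the parameters $p=(\eps,\phi)$ in question.
Let $C\ge1$ be both a bound and a Lipschitz constant for $\Nl\circ\Gamma$ on $[0,1]\times\{\|\zeta\|_Y\le A+1\}$, and take $T=1/(2C)$.
The right-hand side $\Phi_p(\zeta)$ of \eqref{int} is then a $\frac12$-contraction of the closed ball of radius $A+1$ in $C([0,T];Y)$.
Its fixed points satisfy
\begin{equation}
\|\zeta_{p'}-\zeta_p\|_{C([0,T];Y)}\le2\|\Phi_{p'}(\zeta_p)-\Phi_p(\zeta_p)\|_{C([0,T];Y)} .
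\label{par}
\end{equation}
The right side tends to $0$ as $p'\to p$, because $(p',t)\mapsto\Phi_{p'}(\zeta_p)(t)$ is continuous and $[0,T]$ is compact.
\end{proof}

\begin{lemma}\label{lem:rep}
If $u$ solves \eqref{RNLS} on $[0,T']$, then
\begin{equation}
u(t)=\tau_{y(t)}\Gamma\zeta(t),\qquad y(t)=\int_0^tm\big(\Gamma\zeta(t')\big)\,dt',
\label{rep}
\end{equation}
where $\zeta\in C([0,T'];Y)$ solves \eqref{int}.
\end{lemma}

\begin{proof}
Put $y(t)=\int_0^tm(u(t'))\,dt'\in\R$ and
\[
\zeta(t)=\tau_{-y(t)}\Psi(u(t))=\Psi(\tau_{-y(t)}u(t)).
\]
Then $\Gamma\zeta=\tau_{-y}u$, and hence $m(\Gamma\zeta)=m(u)$.
This gives \eqref{rep}.
Take Fourier coefficients in \eqref{sys} and multiply by $e^{-iky(t)}$.
The transport term cancels, and we obtain
\[
L\zeta=\tau_{-y}\,\Nl(u)=\Nl(\Gamma\zeta),\qquad \zeta(0)=\Psi(\phi).
\]
Solving this mode by mode gives \eqref{int}.
\end{proof}

\subsection{Existence and continuous dependence}

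\begin{proof}[Proof that \eqref{Miz} implies well-posedness]
Uniqueness for \eqref{RNLS}, on any interval and for any $\eps\in[0,1]$, follows from Lemmas~\ref{lem:fix} and~\ref{lem:rep}.

Fix $K>0$, and let $T=T(K)$.
For $\eps\in[0,1]$ and $\|\phi\|_{H^s}<K$, define $U_{\eps,\phi}$ by the formula \eqref{rep}, with $\zeta$ given by Lemma~\ref{lem:fix}.
The map $(y,f)\mapsto\tau_yf$ is continuous from $\R\times H^s$ to $H^s$.
Therefore
\begin{equation}
(\eps,\phi)\mapsto U_{\eps,\phi}\in C([0,T];H^s)\quad\text{is continuous}.
\label{cont}
\end{equation}
It remains to check that $U_{0,\phi}$ solves \eqref{NLS}.
This is the only purpose of the viscosity.

Let $0<\eps\le1$.
We have $\|S_\eps(t)f\|_{H^s}\les(\eps t)^{-1/2}\|f\|_{H^{s-1}}$ for $0<t\le1$, and $u\mapsto F[u]$ is Lipschitz on bounded sets from $H^s$ to $H^{s-1}$.
So the contraction principle, applied to
\[
u(t)=S_\eps(t)\phi+\int_0^tS_\eps(t-t')F[u(t')]\,dt',
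\]
solves \eqref{RNLS} for a time that depends only on $\eps$ and on a bound for $\|\phi\|_{H^s}$.
By Lemmas~\ref{lem:fix} and~\ref{lem:rep}, this solution equals $U_{\eps,\phi}$ for as long as it exists within $[0,T]$.
As $U_{\eps,\phi}$ is bounded in $H^s$, finitely many steps extend the solution to $[0,T]$.
Thus
\[
U_{\eps,\phi}(t)=\phi+\int_0^t\big(F[U_{\eps,\phi}]-(i-\eps)\dx^2U_{\eps,\phi}\big)\,dt'
\quad\text{in }H^{s-2}
\]
for $0\le t\le T$.
By \eqref{cont} we may let $\eps\to0$, so $U_{0,\phi}$ solves \eqref{NLS}.

Continuous dependence on $[0,T]$ is \eqref{cont} at $\eps=0$.
If $u$ is a solution on a longer compact interval, we take $K>\sup_t\|u(t)\|_{H^s}$ and apply this result finitely many times.
\end{proof}

\begin{remark}
By \eqref{par}, the map $\phi\mapsto\Gamma\zeta=\tau_{-y}u$ is Lipschitz from $\{\|\phi\|_{H^s}<K\}$ to $C([0,T];H^s)$.
So the flow is Lipschitz up to the translation by $y(t)$.
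\end{remark}

\section{Non-existence}\label{sec:NE}

In this section $\eps=0$.
The following is Theorem 4.1 of \cite{KO25}, with the range $\dl<\frac12$ enlarged to $\dl<1$.
Once Lemma~\ref{lem:W} is available, it can be proved in the same way as \cite[Theorem 2.1]{Kon26}.

\begin{theorem}\label{thm:smooth}
Let $T>0$ and $0<\dl<1$, and suppose that $\pm\Im m(\phi)>0$.
If \eqref{NLS} has a solution on $[0,T]$, then $P_\mp\phi\in H^{s+\dl}$.
If it has a solution on $[-T,0]$, then $P_\pm\phi\in H^{s+\dl}$.
\end{theorem}

\begin{proof}
Conjugation exchanges $P_+$ and $P_-$, so by \eqref{rev} the second assertion follows from the first.
We treat $\Im m(\phi)>0$; for the other sign, exchange positive and negative frequencies below.
After decreasing $T$, we have $\Im m(u(t))\ge c>0$ on $[0,T]$.

Let $E(t,k)=\exp\big(-ik^2t-ik\int_0^tm(u(t'))\,dt'\big)$.
Lemma~\ref{lem:W} says that $\dt(E\ft W)=E\,\ft{R(u)}$. Hence
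\[
\ft W(0,k)=E(T,k)\ft W(T,k)-\int_0^TE(t,k)\,\ft{R(u)}(t,k)\,dt .
\]
For $k<0$ and $t>0$ we have $|E(t,k)|\le e^{-c|k|t}\les t^{-\dl}\jb k^{-\dl}$.
Writing $W_0=W(0)$, we obtain from Minkowski's inequality
\[
\|P_-W_0\|_{H^{s-2+\dl}}\les T^{-\dl}\|W(T)\|_{H^{s-2}}+\int_0^Tt^{-\dl}\|R(u(t))\|_{H^{s-2}}\,dt<\infty .
\]

To return to $\phi$, put $h=e^{\Ld(\phi)}\in H^s$. By \eqref{zLW},
\[
2i\dx^2P_-\phi=P_-F[\phi]-P_-(hP_-W_0)-P_-\big(h(1-P_-)W_0\big).
\]
The first two terms on the right lie in $H^{s-2+\dl}$ by \eqref{alg}.
For the third, note that $\jb k\le\jb{k-j}$ when $k<0\le j$.
Young's inequality then gives, as in \cite[Lemma 2.3]{KO25},
\[
\big\|P_-\big(h(1-P_-)W_0\big)\big\|_{H^s}\le\|h\|_{H^s}\|\ft{W_0}\|_{\ell^1}\les\|h\|_{H^s}\|W_0\|_{H^{s-2}} .
\]
Thus $P_-\phi\in H^{s+\dl}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
The set $O=\{f\in H^s:\Im m(f)\ne0\}$ is open and contains some $\psi$.
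It is also dense: for $f\in H^s$, the function $\R\ni\theta\mapsto\Im m(f+\theta(\psi-f))$ is a nonzero polynomial, so it does not vanish for small $\theta\neq0$.
Hence the trigonometric polynomials that belong to $O$ are dense in $H^s$.
Given one of them, say $p$, let
\[
\phi=p+\eta\sum_{k\in\Z\setminus\{0\}}|k|^{-s-1}e^{ikx}.
\]
For small $\eta>0$, this function lies in $O$ and is as close to $p$ in $H^s$ as we wish.
Neither $P_+\phi$ nor $P_-\phi$ belongs to $H^{s+\frac12}$.
By Theorem~\ref{thm:smooth}, there is no solution with datum $\phi$ in either time direction.
\end{proof}

In particular, \eqref{NLS} is not well-posed when \eqref{Miz} fails.
Together with Section~\ref{sec:WP}, this proves Theorem~\ref{thm:equiv}.

\begin{thebibliography}{99}

\bibitem{BS75}
J.~L.~Bona, R.~Smith,
{\it The initial-value problem for the Korteweg--de Vries equation},
Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

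\bibitem{Chi95}
H.~Chihara,
{\it Local existence for semilinear Schr\"odinger equations},
Math. Japon. \textbf{42} (1995).

\bibitem{Chi02}
H.~Chihara,
{\it The initial value problem for Schr\"odinger equations on the torus},
Int. Math. Res. Not. (2002), no.~15, 789--820.

\bibitem{Chr03}
M.~Christ,
{\it Illposedness of a Schr\"odinger equation with derivative nonlinearity},
preprint, 2003.

\bibitem{Gr00}
A.~Gr\"unrock,
{\it On the Cauchy- and periodic boundary value problem for a certain class of derivative nonlinear Schr\"odinger equations},
preprint, 2000.

\bibitem{HO92}
N.~Hayashi, T.~Ozawa,
{\it On the derivative nonlinear Schr\"odinger equation},
Phys. D \textbf{55} (1992), 14--36.

\bibitem{HO94}
N.~Hayashi, T.~Ozawa,
{\it Remarks on nonlinear Schr\"odinger equations in one space dimension},
Differential Integral Equations \textbf{7} (1994), 453--461.

\bibitem{Her06}
S.~Herr,
{\it On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition},
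Int. Math. Res. Not. (2006), Art. ID 96763.

\bibitem{KKO25}
Takamori Kato, T.~Kondo, M.~Okamoto,
{\it Well- and ill-posedness of the Cauchy problem for derivative fractional nonlinear Schr\"odinger equations on the torus},
arXiv:2508.11866.

\bibitem{Kat87}
Tosio Kato,
{\it On nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KT18}
N.~Kishimoto, Y.~Tsutsumi,
{\it Ill-posedness of the third order NLS equation with Raman scattering term},
Math. Res. Lett. \textbf{25} (2018), 1447--1484.

\bibitem{Kon26}
T.~Kondo,
{\it Nowhere continuity of the flow map of an integrable derivative nonlinear Schr\"odinger system on the torus},
arXiv:2607.05796.

\bibitem{KO25}
T.~Kondo, M.~Okamoto,
{\it Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus},
arXiv:2501.04205, to appear in Funkcial. Ekvac.

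\bibitem{KO26}
T.~Kondo, M.~Okamoto,
{\it A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line},
arXiv:2610.21734.

\bibitem{Sha85}
J.~Shatah,
{\it Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\end{thebibliography}

\end{document}
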